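\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bv}{\mathbf v}
\newcommand{\nn}[1]{[\![#1]\!]}

\begin{document}

\title[Spreading at arbitrarily small energy]{Unbounded Spreading at Arbitrarily Small Energy in Disordered Anharmonic Oscillator Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a chain of oscillators with random spring constants and random couplings, in the regime where the harmonic chain is dynamically localized. We show that localization is unstable under an arbitrarily weak softening quartic anharmonicity. Almost surely, there are finitely supported initial data of arbitrarily small amplitude for which the second moment of the kinetic energy is unbounded in time. It exceeds $(\log t)^{2-\varepsilon}$ along a sequence of times. As a consequence, the localization of energy in the quantum harmonic chain has no anharmonic counterpart that is uniform in Planck's constant.
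\end{abstract}

\maketitle

\section{Introduction}

Disordered oscillator systems are among the few many-body models for which localization is well understood. If the effective one-particle Hamiltonian is localized, one has zero-velocity Lieb-Robinson bounds \cite{NSS12} and area laws in equilibrium \cite{NSS13}. Abdul-Rahman \cite{AR} showed that an area law also holds for all times after a quench. All of these results use that the equations of motion are linear.

They are studied as a step towards \emph{many-body localization}, and the question behind them is whether localization survives an interaction. For spin chains there are now positive answers, under an assumption on level statistics or for heavy-tailed bonds \cite{Imbrie,Borgnia}. For oscillators the interaction is an anharmonicity, and the question is already difficult for the classical equations of motion: \emph{can a weakly nonlinear, initially localized wave packet spread indefinitely?} It goes back to Fr\"ohlich, Spencer and Wayne \cite{FSW}, and it is the central open problem of the review \cite{FKS}.

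Simulations show spreading \cite{PS,Flach}. The rigorous results for weak nonlinearity point the other way. They give localized invariant tori \cite{FSW,BW}, localization for very long times \cite{WZ,CSZ,DHP}, and very slow decay of the maximum of a wave packet \cite{DGHH}. Basko \cite{Basko} argued heuristically that localization is eventually destroyed by rare \emph{chaotic spots}, which act as sources of noise for distant oscillators. Transport of energy along an infinite lattice has been proved for pendula with specially designed couplings and no disorder \cite{KLS,GG}. We know of no example in the literature of unbounded spreading at small amplitude in a localized chain with a standard anharmonicity.

In this work we construct such solutions. The harmonic part of our chain belongs to the class considered in \cite{AR}, the anharmonicity is the usual on-site quartic term with the softening sign, and there is no threshold in its strength or in the energy.

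The mechanism is a rigorous version of Basko's. Four soft oscillators form a chaotic spot, whose symbolic dynamics lets us choose the force that it exerts on the rest of the chain. We use this force to excite a mode at distance $L$, which takes a time exponential in $L$. The difficulty is that all nearer modes are coupled to the spot far more strongly, and would heat up long before. They must be kept cold for all times, by a control with finitely many values, against their own nonlinear interactions. We do this with a hierarchy of feedback laws.

This paper is organized as follows. Section \ref{sec:model} contains the model and the results. Section \ref{sec:harm} introduces coordinates for the harmonic chain, and Section \ref{sec:control} proves the stabilization lemma. The distant mode is studied in Section \ref{sec:breather} and the chaotic spot in Section \ref{sec:spot}. Section \ref{sec:proof} completes the proof.

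\section{Model and Main Results}\label{sec:model}

\subsection{Model}
For $\lambda\ge0$ we consider the Hamiltonian
\begin{equation}\label{H}
H=\sum_{x\in\Z}\Big(\frac12p_x^2+\frac12k_xq_x^2+\frac12g_x(q_x-q_{x+1})^2-\frac\lambda4q_x^4\Big).
\end{equation}
The $k_x$ are uniform in $[0,1]$, the $g_x$ are uniform in $[0,g]$, and all are independent. The equation of motion is
\begin{equation}\label{eom}
\ddot q+hq=\lambda q^3,\qquad (hq)_x=d_xq_x-g_xq_{x+1}-g_{x-1}q_{x-1},\qquad d_x=k_x+g_x+g_{x-1}.
\end{equation}
The spectrum of $h$ lies in $[0,1+4g]$. We use the following form of localization at large disorder \cite{AM}, \cite[Chapters 6 and 7]{AW}, applied conditionally on the $g_x$. For each $s\in(0,1)$ there is $C_s$ such that, if $C_sg^s<1$, then $h$ almost surely has an orthonormal basis of real eigenvectors $\phi_i$, and
\begin{equation}\label{EFC}
\mathbb E\sum_i|\phi_i(x)\phi_i(y)|\le C_s(C_sg^s)^{|x-y|}.
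\end{equation}
The same holds on a half-line. Define the moments of the kinetic energy by
\[
M_r(t)=\sum_x|x|^r\dot q_x(t)^2 .
\]
For $\lambda=0$, \eqref{EFC} shows that almost surely $\sup_tM_r(t)<\infty$ for all $r$ and all finitely supported data.

\subsection{Results}

\begin{thm}\label{thm:main}
For every $\varepsilon>0$ there is $g_*>0$ such that for $0<g\le g_*$ the following holds almost surely. For every $\lambda>0$ and every $\mathcal E>0$ there is a solution of \eqref{eom} on $[0,\infty)$, with finitely supported initial data and
\[
\sup_{t\ge0}\sum_x\big(q_x(t)^2+\dot q_x(t)^2\big)\le\mathcal E,
\]
and there are sequences $R_n\to\infty$ and $t_n\le e^{C(g)R_n}$, such that
\begin{equation}\label{main}
\sum_{x\ge R_n}\dot q_x(t_n)^2\ge R_n^{-\varepsilon}.
\end{equation}
In particular, $\limsup_{t\to\infty}M_r(t)/(\log t)^{r-\varepsilon}>0$ for every $r>\varepsilon$.
\end{thm}

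Since the solution stays small, the potential may be changed at will away from $q=0$, so its unboundedness from below plays no role. Fix $W\in C_c^\infty(\R)$ with $W(q)=-q^4/4$ on $[-1,1]$. Let $H_\Lambda^\hbar$ be the Hamiltonian \eqref{H} on a finite interval $\Lambda$, with $W$ in place of the quartic term and $p_x=-i\hbar\,\partial/\partial q_x$.

\begin{cor}\label{cor}
In the setting of Theorem \ref{thm:main}, take $\lambda=1$ and $\mathcal E<1$. Let $\Psi$ be the product of the coherent states centered at the initial data. Then for every $n$,
\[
\liminf_{\Lambda\to\Z}\ \liminf_{\hbar\to0}\ \sum_{x\in\Lambda,\ x\ge R_n}\big\|p_xe^{-it_nH^\hbar_\Lambda/\hbar}\Psi\big\|^2\ge R_n^{-\varepsilon}.
\]
If $W$ is replaced by $0$, the left side is exponentially small in $R_n$.
\end{cor}

\begin{proof}
For fixed $\Lambda$ and $t$, the distribution of $p_x$ concentrates at its classical value as $\hbar\to0$ \cite{Hepp}. For fixed $t$, the classical solutions converge in $\ell^2$ as $\Lambda\to\Z$. The first claim now follows from \eqref{main}. For $W=0$ the Heisenberg equations are linear, and the second claim follows from \eqref{EFC}.
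\end{proof}

We comment on the scope of these results.
\begin{itemize}
\item[(i)] For fixed $\mathcal E$ the coupling $\lambda$ is arbitrarily small. Thus neither the anharmonicity nor the energy has a positive threshold below which all solutions stay localized. The long-time and KAM results quoted above cannot have an analogue that holds for all times and all small data in this model.
\item[(ii)] The theorem is about existence. The data are finely tuned, they depend on the disorder, and they sit in a rare region whose position depends on $\mathcal E$. We prove nothing about typical data, or about the quantum chain at fixed $\hbar$.
\item[(iii)] The chaotic spot uses the softening sign, and that $k_x$ and $g_x$ can be small. We do not treat the hardening sign, constant couplings, or higher dimensions.
\end{itemize}

\subsection{Conventions}\label{sec:conv}
By scaling, $\lambda=1$. A large absolute integer $\rho$, divisible by $4$, will be fixed in Section \ref{sec:proof}. We set $\eta=\min(\varepsilon,1)/42$ and
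\begin{equation}\label{scales}
J_m=\rho^mJ_0,\qquad F=g^{-1/(1000\rho)},\qquad \Gamma_m=F^{10J_m},\qquad \gamma=g^{1-\sigma}.
\end{equation}
So $\Gamma_m=\Gamma_{m-1}^\rho=g^{-J_{m-1}/100}$. \emph{Block} $m$ is the index set $(J_{m-1},J_m]$, except that block $1$ is $[1,J_1]$.

In statements about block $m$, $X\lesssim Y$ means $X\le g^{-C\sigma J_m}Y$ with $C$ absolute. We take $\sigma$ so small that all these factors are at most $\Gamma_{m-1}$. Then we take $g$ small, depending on $\rho,\sigma,\eta$. Thus factors $C^{J_m}$, and fixed powers of $J_m$, are absorbed by $\lesssim$. After $g$ we choose the chaotic spot, then a large multiple $J_0$ of $4$, and last the strength $\mu$ of the bonds that attach the spot.

\section{The Harmonic Half-Chain}\label{sec:harm}

In this section $h$ acts on $\ell^2(\{1,2,\dots\})$, with $g_0=0$. Its eigenvalues are simple. Put $w_1=1$, $w_{x+1}=-g_xw_x$ and $e_x=w_x\delta_x$. Then $|w_x|\le g^{x-1}$ and
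\begin{equation}\label{rec}
he_x=e_{x+1}+d_xe_x+g_{x-1}^2e_{x-1}.
\end{equation}
By \eqref{EFC} with $s>1-\sigma$, the Borel--Cantelli lemma and the law of large numbers, there is almost surely a finite $M$ with
\begin{equation}\label{loc}
Q(x,y):=\sum_i|\phi_i(x)\phi_i(y)|\le M\min(x,y)^2\gamma^{|x-y|},\qquad k_x\ge\frac1{Mx^2},\qquad |w_x|\ge\frac{(g/3)^x}M .
\end{equation}
We fix a deterministic $M$ for which \eqref{loc} has positive probability. We assume \eqref{loc}, and that $J_0$ is large depending on $M$.

\subsection{Coordinates}

\begin{lem}\label{lem:S}
There are increasing sets $S_m$ of $J_m$ eigenvectors, with orthogonal projections $\Pi_m$, such that for $J=J_m$ the matrix $(\phi_i(x))_{i\in S_m,\,x\le J}$ has an inverse of norm at most $8^J$, and
\begin{equation}\label{Pi}
\|\Pi_m\delta_x\|\le J^3\gamma^{x-2J},\qquad \|(1-\Pi_m)\delta_x\|\le J^3\gamma^{J/2-x}.
\end{equation}
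\end{lem}

\begin{proof}
Let $\Omega_J=\{i:\sum_{x\le2J}\phi_i(x)^2\ge1/2\}$, so that $|\Omega_J|\le4J$. We have
\[
\sum_{i\notin\Omega_J}\sum_{x\le J}\phi_i(x)^2\le2\sum_{x\le J}\sum_{y>2J}Q(x,y)^2\le\tfrac12 .
\]
Hence the matrix $(\sum_{i\in\Omega_J}\phi_i(x)\phi_i(y))_{x,y\le J}$ is at least $1/2$. By the Cauchy--Binet formula, some $S_m\subset\Omega_J$ of size $J$ gives a squared determinant of at least $2^{-5J}$. The matrix has norm at most one, so its smallest singular value is at least $2^{-5J/2}$.

Let $i\in\Omega_{J/4}$. By \eqref{loc}, the normalized restriction $f$ of $\phi_i$ to $[1,J]$ satisfies $\langle\phi_i,f\rangle^2>1-2^{-5J}$. Since $\|\Pi_mf\|^2\ge2^{-5J}$, this forces $i\in S_m$. Thus $\Omega_{J/4}\subset S_m\subset\Omega_J$, and the sets increase. The two squared norms in \eqref{Pi} are at most $2\sum_{y\le2J}Q(x,y)^2$ and $2\sum_{y>J/2}Q(x,y)^2$, respectively. This gives \eqref{Pi}.
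\end{proof}

Number the eigenvalues $E_1,E_2,\dots$ so that the first $J_m$ belong to $S_m$. Define
\[
f_1=\delta_1,\qquad f_{j+1}=(h-E_j)f_j .
\]
By \eqref{rec} and induction, $f_j=\sum_{x\le j}O(4^j)e_x$ with leading coefficient one, and $e_x=\sum_{j\le x}O(4^x)f_j$. Let $v_j(z)$ be the coefficient of $f_j$ in a finitely supported vector $z$.

Let $\pi_m$ be the projection onto $\ell^2([1,J_m])$ along $\ker\Pi_m$. By Lemma \ref{lem:S}, $\|\pi_mz\|\le8^{J_m}\|\Pi_mz\|$. Since $f_j\in\ker\Pi_m$ for $j>J_m$, we have $\pi_mz=\sum_{j\le J_m}v_j(z)f_j$. So each $v_j$ extends to $\ell^2$, and $z=\sum_jv_j(z)f_j$ whenever this series converges absolutely. Also $f_{J_m+1}=(1-\pi_m)e_{J_m+1}$. For $j$ in block $m$ these facts give
\begin{equation}\label{vj}
|v_j(\delta_x)|\lesssim g^{-\min(x,J_m)}1_{x\ge j},\qquad |v_j(z)|\lesssim g^{-J_m}\|\Pi_mz\|,\qquad |f_j(x)|\lesssim g^{\max(x,J_{m-1})}1_{x\le j}.
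\end{equation}
For $m=1$, read $J_{m-1}$ as $0$.

In these coordinates the linear chain has no back-reaction. If $\ddot z+hz=u\delta_1+n$, then $v_j=v_j(z)$ satisfies
\begin{equation}\label{chain}
\ddot v_j+E_jv_j=-v_{j-1}+v_j(n),\qquad v_0:=-u .
\end{equation}
For a fixed block write $\bv(z)=(v_j(z))_j$ and $\iota\xi=\sum_j\xi_jf_j$. Let $A$ be the bidiagonal matrix with $A\xi=\bv(h\iota\xi)$. For a bounded function $G$, \eqref{loc} and \eqref{vj} give $|(G(h)\iota\xi)_x|\lesssim\gamma^x\|G\|_\infty|\xi|$, and hence $|\bv(G(h)\iota\xi)|\lesssim\|G\|_\infty|\xi|$. Therefore
\begin{equation}\label{free}
\text{the flow of }\ddot\xi+A\xi=0\text{ has norm}\lesssim1+|t| .
\end{equation}

\subsection{An isolated top eigenvalue}

\begin{lem}\label{lem:gap}
Let $K\ge20$ and $\rho\ge10^3K$. Almost surely, infinitely many $k$ are \emph{good} in the following sense. Put $J=J_k$. The largest eigenvalue $E_*$ of $h$ on $\Ran(\Pi_{k+1}-\Pi_k)$ is at least $1$, and it exceeds the others by at least $\Delta=J^{-\eta}$. Its eigenvector satisfies $|\phi(L)|\ge1/J$ for some $L\in[KJ,2KJ]$. Finally, $k_x\ge J^{-2\eta}$ for $|x-L|\le J^{\eta/2}$.
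\end{lem}

\begin{proof}
Let $\ell=\lceil J^{\eta/2}\rceil$, $\delta=\ell^{-3/2}$ and $J'=\rho J$. Let $X_I$ be the top eigenvalue of $h$ restricted to an interval $I$. It increases with all $k_x$ and $g_x$. Put $P(E)=\mathbb P(X_I\ge E)$ for $|I|=2\ell$. Choose $E$ with $P(E)=c\ell/J$, where $c$ is a small constant. Then $E\to1+4g$ as $J\to\infty$.

We first show that $P(E-2\delta)\le CP(E)$. After alternating the signs of the normalized top eigenvector $\psi$, we have
\[
1+4g-X_I\ge\sum(1-k_x)\psi_x^2+g\sum(\psi_x-\psi_{x+1})^2 .
\]
Multiplying all $1-k_x$, $x\in I$, by $1-1/\ell$ has Jacobian at least $1/10$. It raises $X_I$ by $\delta$, unless $\sum(1-k_x)\psi_x^2<\ell^{-1/2}$. In that case half of the mass of $\psi$ lies on $Z=\{x:1-k_x\le2\ell^{-1/2}\}$. Fix $n$. If each interval of length $4n$ meets $Z$ in at most $n$ points, that mass is at most $1/4+2n(\sum(\psi_x-\psi_{x+1})^2)^{1/2}$, which is $1/4+o(1)$ on $\{X_I\ge E-2\delta\}$. So the exceptional case has probability $O(\ell^{1-n/2})$, which is $o(\ell/J)$ for large $n$. Two applications of this argument prove the claim.

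Call an interval \emph{high} if its length is at most $\ell$ and $X_I\ge E-\delta$. Consider the following events.
\begin{itemize}
\item[(1)] Some $I\subset[KJ,2KJ]$ of length $2\ell$ has $X_I\ge E$, and $k_x\ge\ell^{-2}$ within distance $2\ell$ of $I$.
\item[(2)] There are two disjoint high intervals in $[\ell,3J']$.
\end{itemize}
By the Harris inequality and $J/\ell$ independent trials, (1) has probability at least $c/4$. Non-adjacent intervals in (2) depend on disjoint variables. By the van den Berg--Kesten inequality they contribute at most $(C\rho c)^2$. Adjacent intervals share one $g_x$, and changing it by $\delta$ changes $X_I$ by at most $\delta$. So, given any value of this $g_x$, the probability of a high interval starting at $x+1$ is at most $P(E-2\delta)/\delta$. Adjacent pairs therefore contribute $O(J'(\ell/J)^2/\delta)=o(1)$.

For small $c$, the event that (1) holds and (2) fails has probability at least $c/8$. These events are independent along a sparse sequence of $k$, so they occur infinitely often. Moreover, $[1,2\ell]$ contains a high interval for only finitely many $k$.

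For such a $k$, some site lies in all high intervals in $[1,3J']$. Delete it and use the IMS localization formula, whose error is $O(\ell^{-2})$. This shows that $h$ on $[1,3J']$ has at most one eigenvalue above $E-\delta/2$. By \eqref{Pi} and the min-max principle, the same holds on $\Ran\Pi_{k+1}$ up to an exponentially small error. The top eigenvector $\psi$ of the interval $I$ in (1) is exponentially close to $\Ran\Pi_{k+1}$. Hence the top eigenvalue on this space is $E_*\ge E-o(\delta)$, its gap is at least $\delta/3$, and its eigenvector has $\langle\phi,\psi\rangle^2\ge\delta/10$. So $|\phi(L)|\ge1/J$ for some $L\in I$. By \eqref{Pi}, $\phi\notin S_k$.
\end{proof}

\section{Stabilization}\label{sec:control}

The chain \eqref{chain} resembles the integrator chains of one-bit quantization \cite{DD}, which are stabilized by nested feedback laws. Our nesting is based on a half-space condition. It uses Blackwell's approachability argument \cite{Bl} and the low-gain Gramian of \cite{ZDL}.

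\subsection{Steerable signals}
Signals take values in $\R^2$, with one component for each side of the spot. Let $\cB$ be the space of $\R^2$-valued functions of polynomial growth whose Fourier transform is supported in $[-F,F]$. Put
\[
[y]_T(t)=\int|y(s)|\,e^{-\sqrt{|s-t|/T}}\,ds .
\]
For an interval $I$, let $\langle y\rangle_T$ be the sum of the values of $[y]_T$ at its endpoints. We call multiples of $\langle y\rangle_T$ \emph{edge terms}. A Gevrey cutoff in frequency gives a Bernstein inequality: for $y\in\cB$ and entire $G$,
\begin{equation}\label{Bern}
|G(i\partial_t)y|\le CF\sup_{\nu\in\mathbb C,\,|\nu|\le F+2}|G(\nu)|\;[y]_1 .
\end{equation}
Elementary estimates on the kernel give
\begin{equation}\label{edge}
\int_I[y]_T\le4T\int_I|y|+CT\langle y\rangle_{4T},\qquad [[y]_T]_T\le CT[y]_{4T}.
\end{equation}

A signal $v$ is \emph{$\Gamma$-steerable} if $|v|\le\Gamma$ and the following holds. At any time $t_0$ we may \emph{announce} an interval $I=[t_0,t_1]$ and a target $y\in\cB$. If we make no other announcement before $t_1$, then
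\begin{equation}\label{steer}
\int_Iy\cdot v\ge\Gamma^{-1}\int_I|y|-\Gamma\langle y\rangle_\Gamma .
\end{equation}
Apart from this, $v$ may behave adversarially. A \emph{strategy} is a rule for making announcements. At time $t$ it may use the values on $[0,t-\Gamma]$ of all signals, known up to an error $\Gamma^{-10}$. All strategies are causal, so their conclusions hold up to any time up to which their hypotheses hold. We assume $\Gamma\ge F^{10}$.

Put $\ell=\Gamma^{10}$ and $N=\lceil\Gamma^{32}\rceil$. A \emph{window} $W$ is a union of $N$ consecutive intervals $I_i=[t_{i-1},t_i]$ with lengths in $[\ell,2\ell]$.

\begin{lem}\label{lem:window}
Let $v$ be $\Gamma$-steerable, and let $r$ be a signal with $|r-v|\le1/(4\Gamma)$. Let $Y\in\cB$. Let $E(s):\R^2\to\R^n$ have norm at most $2$ on $W$. Suppose that for each $c\in\R^n$ there is $y_c\in\cB$ with $|E^Tc-y_c|\le\Gamma^{-10}|c|$ and $[y_c]_\Gamma\le C\Gamma|c|$ on $W$. Then there is a strategy on $W$ for which
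\[
\Big|\int_WEr\Big|\le3\Gamma^{-6}|W|,\qquad \int_WY\cdot r\ge\tfrac12\Gamma^{-6}\int_W|Y|-C\Gamma\sum_{i=0}^N[Y]_\Gamma(t_i).
\]
\end{lem}

\begin{proof}
On $[t_{i-1},t_i-\Gamma]$ let $u$ be the observed value of $r$ minus $\Gamma^{-6}Y/|Y|$, where $0/0=0$. On the rest of $I_i$ put $u=0$. Then $u|_{I_i}$ is known at time $t_i$. By \eqref{steer}, announcing $y$ on $I_i$ gives $\int_{I_i}y\cdot u\ge-C_0\Gamma\langle y\rangle_\Gamma$.

Let $\epsilon_i=C_0\Gamma\langle Y\rangle_\Gamma$ for the interval $I_i$. Put $m_i=\epsilon_i+\int_{I_i}|Y|$, $m=\sum m_i$ and $\theta=mN^{-3/4}$. At most $\sqrt N$ indices have $m_i>m/\sqrt N$. For these we announce $Y$. For the other indices, consider
\[
X_i=\Big(\theta^{-1}\int_{I_i}Y\cdot u,\ \ell^{-1}\int_{I_i}Eu\Big)\in\R\times\R^n,
\]
where the first component is omitted if $m=0$. We keep a running sum $\Sigma=(c_0,c)$, initially zero, and announce $-c_0Y/\theta-y_c/\ell$. This gives $\Sigma\cdot X_i\le|c_0|\epsilon_i/\theta+C\Gamma^{-8}|c|$.

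So we can change the two components of $X_i$ by at most $\epsilon_i/\theta$ and $C\Gamma^{-8}$ to obtain $\tilde X_i$ with $\Sigma\cdot\tilde X_i\le0$. We add $\tilde X_i$ to $\Sigma$. At the end of the window,
\[
|\Sigma|^2\le\sum|\tilde X_i|^2\le C\Gamma^2\sum(m_i^2/\theta^2+1)\le C\Gamma^2N .
\]
Including the exceptional indices, we obtain
\[
\int_WY\cdot u\ge-C\Gamma^{-7}m-\sum\epsilon_i,\qquad \Big|\int_WEu\Big|\le C\ell\,(\Gamma\sqrt N+\Gamma^{-8}N).
\]
Both claims follow on passing from $u$ back to $r$.
\end{proof}

\subsection{One block}
Consider a system in $\R^n$, $n\le\Gamma$,
\begin{equation}\label{sys}
\dot\xi=\cL(t)\xi+bv+e ,
\end{equation}
where $\|b\|\le1$, $\Tr\cL=0$, and $\cL$ is periodic with period in $[1,10]$. Let $\Phi(t,s)$ be the propagator of $\cL$, and put $y_{t,c}(s)=b^T\Phi(t,s)^Tc$. The hypotheses are, for all $t,s,c$:
\begin{itemize}
\item[(H1)] $\|\Phi(t,s)\|\le\Gamma(1+|t-s|)^5$.
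\item[(H2)] $\int_t^{t+\Gamma}|y_{t,c}|^2\ge|c|^2/\Gamma$.
\item[(H3)] $y_{t,c}$ differs from an element of $\cB$ by at most $\Gamma^{-\fp}(1+|t-s|)^5|c|$.
\end{itemize}

\begin{lem}\label{lem:block}
For every $\fq\ge100$ there is $\fp=\fp(\fq)\ge\fq$ with the following properties. Let $v$ be $\Gamma$-steerable, assume {\rm(H1)--(H3)}, and let $|\xi|\le\Gamma^{\fq}$ at the initial time.
\begin{itemize}
\item[(a)] If $|e|\le\Gamma^{-\fp}$, there is a strategy, consisting of consecutive windows, which keeps $|\xi|\le\Gamma^{\fp}$. At the end $t$ of each window, $\xi$ may jump by $\Gamma^{-\fp}$, and $\cL$ may be replaced by another such system whose $\Phi(t,s)$ differs by at most $\Gamma^{-\fp}(1+|t-s|)^{12}$.
\item[(b)] Suppose that \eqref{sys} consists of two chains \eqref{chain}, each with $m$ oscillators, and that $|e|\le\Gamma^{-\fp}F^{-4m}$. Then the strategy can be chosen so that, in addition, the signal $v'$ formed by the last oscillators is $\Gamma^{\fp}F^{4m}$-steerable.
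\end{itemize}
\end{lem}

\begin{proof}
(a) Put $\alpha=\Gamma^{-\fq-6}$ and
\[
G(t)=\int_t^\infty e^{-\alpha(s-t)}\Phi(t,s)bb^T\Phi(t,s)^T\,ds,\qquad |\xi|_t^2=\xi^TG(t)^{-1}\xi .
\]
Then $G$ is periodic, $0<G\le\Gamma^{C\fq}$, and $\dot G=\alpha G+\cL G+G\cL^T-bb^T$. Hence $(\log\det G)^{\textstyle\cdot}=n\alpha-\Tr b^TG^{-1}b$, so $\Tr b^TG^{-1}b$ has mean $n\alpha$. For $s\ge t$, the Cauchy--Schwarz inequality gives
\[
|y_{t,c}(s)|^2\le\Tr\big(b^TG(s)^{-1}b\big)\,e^{\alpha(s-t)}\,c^TG(t)c .
\]
Together with (H2) this yields $G^{-1}\le\beta^2:=\Gamma^4\alpha$.

Put $r=v+\frac12b^TG^{-1}\xi$ and $\cL_c=\cL-\frac12bb^TG^{-1}$. Then $\dot\xi=\cL_c\xi+br+e$. By the equation for $G$, the flow of $\cL_c$ multiplies $|\xi|_t$ by exactly $e^{-\alpha t/2}$. In the same norms, $\|\cL-\cL_c\|\le\beta^2$.

Let $R=1/(4\Gamma\beta)$. Initially $|\xi|_t\le\beta\Gamma^{\fq}\le R$. Suppose that $|\xi|_{t_0}\le R$ at the start of a window $W=[t_0,t_N]$. Since $\beta^2|W|\le\Gamma^{-50}$, we have $|\xi|_t\le2R$ on $W$. Therefore $|r-v|\le1/(4\Gamma)$ on $W$. Apply Lemma \ref{lem:window} with
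\[
E(s)=\beta^{-1}G(t_0)^{-1/2}\Phi(t_0,s)b .
\]
Its hypotheses hold by (H3), because $\|E(s)\|\le2$ for $|s-t_0|\le\beta^{-2}/10$ and (H1) applies elsewhere. Duhamel's formula gives
\[
|\xi|_{t_N}\le e^{-\alpha|W|/2}R+6\beta\Gamma^{-6}|W|+C\beta^3\Gamma|W|^2+\beta|W|\Gamma^{-\fp}.
\]
The first term is at most $R-\beta|W|/(12\Gamma^5)$, so $|\xi|_{t_N}\le R-\beta|W|/(20\Gamma^5)$. For large $\fp$, this margin absorbs the permitted jumps of $\xi$ and of $G$. Finally, $|\xi|\le2R\|G\|^{1/2}\le\Gamma^{C\fq}$. This argument works for any choice of $Y$ and of the points $t_i$.

(b) Now $\cL$ and $G$ are constant, and they do not couple the two chains. Write $v'=o^T\xi$. Suppose that $y$ is announced for $v'$ on an interval $I$. Put
\[
\psi(t)=\int_t^\infty e^{(s-t)\cL_c^T}o\,y(s)\,ds,\qquad Y=b^T\psi\in\cB .
\]
Then $|\psi|\le\Gamma^{C\fq}[y]_{1/\alpha}$ and
\begin{equation}\label{dual}
y\cdot v'=Y\cdot r+\psi\cdot e-\tfrac d{dt}(\psi\cdot\xi).
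\end{equation}
In each chain, every state variable drives the next with coefficient $\pm1$, and the feedback changes only the first row. So the transfer function from $r$ to $v'$ is $\pm1/D$, where $D$ is the characteristic polynomial of $\cL_c$ for that chain. In the norm $|\cdot|_t$, the matrix $\cL_c$ is normal and within $\beta^2$ of $\cL$. By continuity of the spectrum, the roots of $D$ have modulus at most $4$. Since $y=\pm D(-\partial_t)Y$ componentwise, \eqref{Bern} gives $|y|\le\frac1{10}F^{4m}[Y]_1$.

We finish the current window and then use $Y$ in the following ones. We choose each $t_i\in[t_{i-1}+\ell,t_{i-1}+2\ell]$ to minimize $[Y]_\Gamma$. These search intervals do not overlap. So by \eqref{edge}, $C\Gamma\sum_i[Y]_\Gamma(t_i)$ is at most $C\Gamma^{-8}\int_I|Y|$ plus edge terms. The two incomplete windows also contribute only edge terms. Lemma \ref{lem:window} therefore gives
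\[
\int_IY\cdot r\ge\tfrac14\Gamma^{-6}\int_I|Y|-\Gamma^{C\fq}\langle y\rangle_{\Gamma^{C\fq}}
\ge\tfrac14\Gamma^{-6}F^{-4m}\int_I|y|-\Gamma^{C\fq}\langle y\rangle_{\Gamma^{C\fq}} .
\]
Integrating \eqref{dual} proves \eqref{steer} for $v'$, if $\fp$ is large.
\end{proof}

\section{A Distant Breather}\label{sec:breather}

Fix a large good $k$, with $\phi,E_*,L,\Delta$ as in Lemma \ref{lem:gap}. Put $J=J_k$, $J'=J_{k+1}$ and $\Pi=\Pi_{k+1}-\Pi_k$. The symbols $\lesssim$, $\bv$, $\iota$ and $A$ refer to block $k+1$. The coefficient of the nonlinearity will be $\mu^2\le1$.

\subsection{The family of periodic orbits}

\begin{lem}\label{lem:B}
For $0\le a\le a_*=J^{-20\eta}$ there are $\omega(a)$ and $B=a(\phi\cos\theta+\chi(a,\theta))\in\Ran\Pi$, containing only the harmonics $\cos m\theta$ with $m$ odd, such that
\[
\omega^2\partial_\theta^2B+hB=\mu^2\Pi B^3,\qquad |\omega^2-E_*|+\|\chi\|+\|\partial_\theta\chi\|\le J^{-10\eta}.
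\]
The functions $B$ and $\partial_\theta B$, and their derivatives in $a$, are $\lesssim\gamma^{|x-L|}$. Moreover,
\begin{equation}\label{bx}
3|B_x|^2\le b_x:=J^{-30\eta}\gamma^{2\eta|x-L|}\le J^{-20\eta}k_x .
\end{equation}
\end{lem}

\begin{proof}
We use the Lyapunov--Schmidt method, with $\chi$ orthogonal to $\phi\cos\theta$. If $|\omega^2-E_*|\le\Delta/2$, then $\omega^2\partial_\theta^2+h$ is invertible on that complement. By \eqref{loc} and \eqref{Pi}, on the $m$-th harmonic its inverse $\mathcal R$ has a kernel bounded by
\[
Cm^{-2}\Delta^{-1}\min(1,J^3\gamma^{|x-y|})\le Cm^{-2}J^{7\eta}\gamma^{2\eta|x-y|}.
\]
Similarly, $|\phi(x)|\le\min(1,J^4\gamma^{|x-L|})\le J^{4\eta}\gamma^{\eta|x-L|}$. The equations are
\[
\chi=\mu^2a^2\mathcal R(\phi\cos\theta+\chi)^3,\qquad E_*-\omega^2=\frac{\mu^2a^2}\pi\int_0^{2\pi}\cos\theta\,\langle\phi,(\phi\cos\theta+\chi)^3\rangle\,d\theta .
\]
We use the norm $\sum_m\sup_x|\chi_m(x)|\gamma^{-\eta|x-L|}$. Since $a^2J^{7\eta}J^{12\eta}\ll1$, these equations define a contraction, for all complex $|a|\le2a_*$. This gives the solution and the first inequality in \eqref{bx}. The second follows from Lemma \ref{lem:gap} and \eqref{loc}.

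Each substitution of $\chi$ into its equation triples the rate of decay, until the rate $\gamma^{|x-L|}$ is reached. This takes finitely many steps, each costing a power of $J$. The factor $m^{-2}$ controls the derivatives in $\theta$, and Cauchy's estimate controls those in $a$.
\end{proof}

Let $\cW(t)=3\mu^2\Pi B(a,\omega t+\theta_0)^2\Pi$. It has period $T=\pi/\omega$.

\begin{lem}\label{lem:Floquet}
The flow of $\ddot w+hw=\cW w$ on $\Ran\Pi$ has $\ell^2$ norm at most $J^C(1+|t|)$.
\end{lem}

\begin{proof}
We follow Krein's argument for the first stability zone \cite{YS}. We may take $\theta_0=0$ and $a>0$. For $Z=(w,\dot w)$ put $\|Z\|^2=\|\dot w\|^2+\langle w,hw\rangle$. By \eqref{loc} and \eqref{Pi}, this norm is equivalent to the $\ell^2$ norm up to a power of $J$. With $\epsilon=J^{-20\eta}$, \eqref{bx} gives $0\le\cW\le\epsilon\min(h,1)$.

Let $\mathcal M$ be the monodromy matrix and $\Omega$ the symplectic form. The quadratic form $\Omega(\mathcal MZ,Z)$ is invariant under $\mathcal M$. For $\cW=0$ it equals
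\[
\sum_j\frac{\sin(\pi\nu_j/\omega)}{\nu_j}\,(\dot w_j^2+\nu_j^2w_j^2),\qquad \nu_j=\sqrt{E_j},
\]
where $w_j$ are the components in the eigenbasis. The coefficients are at least $c\Delta$, except for the top mode, where the coefficient is $O(\Delta)$. Switching on $\cW$ changes the form by $\pm\int_0^T\langle\cW w,w^0\rangle\,dt$, where $w^0$ is a free solution. This change is $O(\epsilon)\|Z\|^2$.

The solutions $\partial_\theta B/a$ and $\partial_aB+t\omega'\partial_\theta B$ span an invariant plane. On it, $\mathcal M$ is $-1$ times a bounded shear. Their initial data differ from $(0,-\omega\phi)$ and $(\phi,0)$ by $(0,\omega\partial_\theta^2\chi)$ and $(\partial_a(a\chi),0)$. The equation for $\chi$ and \eqref{bx} give
\[
\|h^{-1/2}\partial_\theta^2\chi\|+\|\partial_a(a\chi)\|\le C\epsilon/\Delta .
\]
So if $Z$ lies in the symplectic complement of the plane, its top component is at most $C(\epsilon/\Delta)\|Z\|$. On this invariant complement the invariant form is therefore at least $c\Delta\|Z\|^2$. The powers of $\mathcal M$ are bounded there by $C\Delta^{-1/2}$, and the lemma follows.
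\end{proof}

\subsection{The linearized block}
The map $\bv$ is a bijection on $\Ran\Pi$, with inverse $\Pi\iota$. From \eqref{Pi}, \eqref{vj} and the decay of $B$ we obtain, for $f\in\ell^2$ and $j\le J'$,
\begin{equation}\label{est}
\begin{gathered}
|\bv(B^2f)|\lesssim g^{-L}\|f\|,\qquad \|B^2\iota\xi\|\lesssim g^L|\xi|,\qquad |\bv(B^2\iota\xi)|\lesssim|\xi|,\\
\|(1-\Pi)\iota\xi\|\lesssim g^{J'/3}|\xi|,\qquad |v_j(\Pi_kBf)|\lesssim g^{L-4J}\|f\| .
\end{gathered}
\end{equation}
Define $\mathcal N(t)\xi=\bv(\cW\Pi\iota\xi)$. Since $\bv\Pi=\bv(1-\Pi_k)$, \eqref{est} gives
\begin{equation}\label{N}
|\mathcal N\xi-3\mu^2\bv(B^2\iota\xi)|\lesssim g^{L/2}|\xi| .
\end{equation}

\begin{lem}\label{lem:H}
Let $\Gamma=\Gamma_k$ and $K\ge20\fp$. Consider $\ddot\xi+A\xi=\mathcal N\xi$, with the input acting on the first oscillator. Written as a first order system, it satisfies {\rm(H1)--(H3)}. For $\mathcal N=0$ these hypotheses hold for every block, good or not, and for every $\fp$.
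\end{lem}

\begin{proof}
(H1). Let $\xi^0$ be the free solution with the same data, which we take of size one. Put $w=\Pi\iota\xi$ and $w^0=\Pi\iota\xi^0$. By \eqref{free} and \eqref{est}, $\|\cW w^0\|\lesssim g^L(1+|t|)$. Lemma \ref{lem:Floquet} gives $\|w-w^0\|\lesssim g^L(1+|t|)^3$. So $|\mathcal N\xi|\lesssim(1+|t|)^3$ by \eqref{est}, and (H1) follows from \eqref{free}.

For the other two hypotheses, note that $y=y_{t,c}$ is $\pm\psi_{J+1}$. Here $\psi$ solves the adjoint equation $\ddot\psi+A^T\psi=\mathcal N^T\psi$, with data of size $|c|$ at time $t$.

(H3). For $J<j\le L/2$ we have $\ddot\psi_j+E_j\psi_j=-\psi_{j+1}+(\mathcal N^T\psi)_j$. The last term is $\lesssim g^{L/2}|\psi|$ by \eqref{N}, because $f_j$ is supported in $[1,L/2]$. Let $\zeta$ be a smooth even function that equals $1$ on $[-\frac12,\frac12]$ and is supported in $[-1,1]$. On the frequencies $|\nu|\ge F/2$, the function $(E_j-\nu^2)^{-1}$ agrees with a Fourier multiplier whose kernel has norm at most $C/F^2$ in $L^1((1+|s|)^6ds)$. Iterating the equation gives
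\[
|(1-\zeta(i\partial_s/F))y(s)|\lesssim\big((C/F^2)^{L/2-J}+g^{L/2}\big)(1+|t-s|)^5|c| .
\]
The full prefactor is at most $F^{-L/2}\le\Gamma^{-\fp}$. If $\mathcal N=0$, then $y\in\cB$.

(H2). Put $P_x(s)=\psi(s)\cdot\bv(e_x)$. Then $P_x=0$ for $x\le J$, and $|P_x|\lesssim|\psi|\lesssim\max_{x'\le J'}|P_{x'}|$ for all $x$. We have $\iota\bv(e_x)=\pi_{k+1}e_x-\pi_ke_x$, and $\bv$ vanishes on vectors supported in $[1,J]$. So \eqref{rec}, \eqref{est} and \eqref{N} give, for all $x\ge1$,
\begin{equation}\label{P}
\ddot P_x+d_xP_x+P_{x+1}+g_{x-1}^2P_{x-1}=3\mu^2B_x^2P_x+\epsilon_x,\qquad |\epsilon_x|\lesssim|y|+g^{L/2}|\psi| .
\end{equation}
Fix $s_0$ and put $\nn f=\sup_s|f(s)|(1+|s-s_0|)^{-6}$. Split $P_x$ into low and high frequencies by $\zeta(i\partial_s/\nu_0)$, where $\nu_0$ is a large absolute constant. Let $m_x$ be the norm of the low part. Let $\mathfrak h$ be the supremum over $x$ of the norm of the high part, and let $\mathfrak e=\sup_x\nn{\epsilon_x}$.

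On high frequencies, the inverse of $\partial_s^2+d_x$ has norm at most $1/4$. On low frequencies, $\partial_s^2$ is bounded. So \eqref{P} gives
\[
\mathfrak h\le\tfrac12\mathfrak h+C\sup_xb_x(m_x+\mathfrak h)+C\mathfrak e,\qquad m_{x+1}\le C_0(m_x+m_{x-1})+Cb_x\mathfrak h+C\mathfrak e .
\]
Let $C_1=4C_0$ and $\mathfrak m=\sup_xC_1^{-x}m_x$. For small $g$ we have $b_xC_1^{|x-L|}\le J^{-30\eta}$. Therefore
\[
\mathfrak h\le CJ^{-30\eta}C_1^L\mathfrak m+C\mathfrak e,\qquad \mathfrak m\le CJ^{-30\eta}C_1^{-L}\mathfrak h+C\mathfrak e ,
\]
and so $\mathfrak m\le C\mathfrak e$. This proves $\nn\psi\lesssim\mathfrak e\lesssim\nn y+g^{L/2}\nn\psi$, that is, $\nn\psi\lesssim\nn y$.

Let $c_0$ be the data of $\psi$ at $s_0$. Since $|\ddot\psi|\lesssim|\psi|$, we get $|c_0|\lesssim\nn y$. By (H1), $|y|+|\dot y|\lesssim(1+|s-s_0|)^5|c_0|$. So the supremum in $\nn y$ is attained within a distance $\lesssim1$ of $s_0$, and $|c_0|^2\lesssim\int y^2$ over such a neighborhood. Choose $s_0$ so that this neighborhood starts at $t$. Then $|c|\lesssim|c_0|$, which gives (H2). For $\mathcal N=0$ the same proof applies with $b_x=0$.
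\end{proof}

\section{The Chaotic Spot}\label{sec:spot}

The spot consists of four consecutive sites, labeled $\mathsf A,\mathsf R,\mathsf C,\mathsf B$. Their spring constants are close to $\kappa^2$, with $\kappa$ small. The bond $\mathsf{RC}$ is close to $\kappa^2\mu_1$, and the bonds $\mathsf{AR}$ and $\mathsf{CB}$ are close to $\kappa^2\mu_2$. Here ``close'' means within $\mu$. The two outer bonds lie in $[\mu/2,\mu]$. We choose $\kappa\gg\mu_1\gg\mu_2\gg\mu$, in this order.

Let $\zeta\in\ell^2\times\ell^2$ denote the positions and velocities outside the spot, and put $u=(q_{\mathsf A},q_{\mathsf B})$.

\begin{lem}\label{lem:spot}
For each small $\kappa$ there are $\mu_1,\mu_2,\Gamma_*,\varrho,c>0$ and a finite set of \emph{moves} with the following properties. For all small $\mu$, each admissible sequence of moves defines a trajectory on $[0,\infty)$ such that:
\begin{itemize}
\item[(a)] $\zeta(0)=0$, and the spot variables are $O(\kappa)$. The trajectory solves \eqref{eom} as long as $\|\zeta\|\le\varrho$.
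\item[(b)] If two sequences agree up to time $t_1$, their trajectories differ by at most $c^{-1}e^{-c(t_1-t)}$ at times $t\le t_1$.
\item[(c)] The moves can be chosen causally so that $u$ is $\Gamma_*$-steerable.
\end{itemize}
The constants do not depend on the variables outside the spot.
\end{lem}

\begin{proof}
Rescale by $q=\kappa Q$ and $s=\kappa t$. An uncoupled site then obeys $Q''+Q-Q^3=0$. It has saddles at $Q=\pm1$, joined by the kinks $Q=\pm\tanh((s-\tau)/\sqrt2)$. Let $\mathcal K$ be the derivative of $\tanh(s/\sqrt2)$. Its Fourier transform is a positive multiple of $\nu/\sinh(\pi\nu/\sqrt2)$, and so has no real zeros.

Let $\mathsf R$ oscillate with a small energy $\mathsf e$, while the other three sites stay near their saddles and kinks. We fix the total energy, solve for the action $I$ of $\mathsf R$, and use the angle $\varphi$ of $\mathsf R$ as the time. The variables $X\in\R^6$ of $\mathsf A,\mathsf C,\mathsf B$ then satisfy a $2\pi$-periodic system. For small couplings it has eight hyperbolic periodic orbits, one for each choice of saddles.

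We use Melnikov's theorem in the form of \cite{Palmer}. Suppose that an unperturbed system has a one-parameter family of connections between hyperbolic periodic orbits, and that the derivative in the parameter spans the bounded solutions of the variational equation. Let the perturbation have size $\epsilon$. Then a simple zero of the Melnikov function gives a connection within $O(\epsilon)$, which is transversal with an angle of order $\epsilon$. The linearized equation along it has a Green's function bounded by $C\epsilon^{-1}e^{-c_1|\varphi-\varphi'|}$, because the dichotomies on the two half-lines are uniform in $\epsilon$. In our case the Melnikov function is the first order change of the energy of the moving site. It equals $\pm(\mathcal K*Q)(\tau)$, where $Q$ is the position of the driving neighbor.

\smallskip
\noindent\emph{Step 1: an adjustable clock.} Let $\mu_2=0$. For small $\mathsf e$, $Q_{\mathsf R}$ is nearly sinusoidal, so $\mathcal K*Q_{\mathsf R}$ has simple zeros. For small $\mu_1$ we obtain transversal connections along which $\mathsf C$ goes down and up.

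Together they form a loop. Its duration differs from a whole number of periods by a delay $s_*$. The delay is the derivative, with respect to the total energy, of the action $\int P\,dQ+I\,d\varphi$ of the loop relative to the periodic orbits. This holds because $\partial I/\partial H=ds/d\varphi$ and the action is stationary on orbits.

Let $\bar Q$ be the primitive of $Q_{\mathsf R}$ with mean zero. To first order in $\mu_1$, the action of the loop is
\[
\mu_1\big[(\mathcal K*\bar Q)(\tau_{\rm down})-(\mathcal K*\bar Q)(\tau_{\rm up})\big]
\]
plus terms independent of $\mathsf e$. Take $\tau_{\rm down}$ at a maximum and $\tau_{\rm up}$ at a minimum of $\mathcal K*\bar Q$. The bracket is then $c_2\sqrt{\mathsf e}\,(1+O(\mathsf e))$ with $c_2>0$, and it is analytic in $\sqrt{\mathsf e}$. So $s_*\ne0$ and $s_*=O(\mu_1)$. A bounded number of loops therefore shifts the phase of $\mathsf R$ to within $|s_*|$ of any prescribed value.

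\smallskip
\noindent\emph{Step 2: the moves.} Now let $\mu_2>0$ be small. The two connections of Step 1 persist. A kink of $\mathsf A$ exists while the clock stays on its periodic orbit, since $\mathcal K*Q_{\mathsf R}$ has simple zeros. A kink of $\mathsf B$ exists while $\mathsf C$ goes down, since $\mathcal K*Q_{\mathsf C}$ then has a simple zero. The condition on the variational equation holds in both cases. Indeed, a bounded solution does not change the energies of $\mathsf A$ and $\mathsf B$, and the clock orbit is hyperbolic.

Put $n_0=\lceil\log^2\mu_2\rceil$. A \emph{move} either waits for one period, or follows one of these connections for $n_0$ periods. In the second case the connection is centered, and it is cut off to the periodic orbits outside the middle half. A sequence of moves is admissible if consecutive moves match. It defines a pseudo-orbit $X^\flat$ with defect $O(e^{-cn_0})$, which we continue periodically to $\varphi<0$.

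Divide $\R$ into intervals that each contain one connection, cutting midway between the moves that contain them. Patching the Green's functions of the connections over these intervals gives left and right approximate inverses of the linearization along $X^\flat$. Their errors are $O(\mu_2^{-1}e^{-cn_0})$. So this linearization has a Green's function $\mathcal G$ bounded by $C\mu_2^{-1}e^{-c_3|\varphi-\varphi'|}$, with $c_3$ independent of $\mu_2$.

\smallskip
\noindent\emph{Step 3: attaching the chain.} Keep the same value of the total energy, now for the whole chain. Put $S=dt/d\varphi$, and let $S^\flat(\varphi)$ be its value along $X^\flat$. Let $\mathbf A$ be the harmonic generator of the two half-chains, so that $\|e^{t\mathbf A}\|\le C(1+|t|)$. Write the equation for $\zeta$ as
\[
d\zeta/d\varphi=S^\flat\mathbf A\zeta+(S-S^\flat)\mathbf A\zeta+S\cdot(\text{cubic terms and terms of order }\mu),\qquad \zeta(0)=0 .
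\]
Everywhere except in the first term on the right, including the equation for $X$, replace $\zeta$ by its radial retraction to the ball of radius $\varrho$. Put $\zeta=0$ for $\varphi<0$.

We solve for $X-X^\flat$ with $\mathcal G$, and for $\zeta$ by Duhamel's formula. On the set $\sup|X-X^\flat|\le\mu_2^3$, the remaining terms have Lipschitz constant $O(\mu_2^3+\varrho+\mu)$. Those in the equation for $X$ have size $O(\mu_2^6+\varrho+\mu)$. So if $\varrho,\mu\le\mu_2^6$, we obtain a contraction of this set in the norm
\[
\sup_\varphi e^{-c_3\max(\varphi,0)/2}(|X|+\|\zeta\|).
\]
Its fixed point gives (a). The difference of two trajectories satisfies the same linear estimate, with sources only after the first move at which they differ. Integrating $S$ to recover the time gives (b).

\smallskip
\noindent\emph{Step 4: steering.} We return to the time $t$. Fix $\epsilon>0$, depending only on $F$, and let $\mu_1$ be small enough. By Steps 1--3, we can flip $\mathsf A$ or $\mathsf B$ within $\epsilon$ of any prescribed time, given a notice $T=Cn_0$. To do so we run the right number of loops, wait, and then make the move. Let $\varsigma(t)\in\{\pm1\}^2$ record the signs of $\mathsf A$ and $\mathsf B$. Then $u=\mathcal K_0*\varsigma+O(\sqrt{\mu_2})$, where $\mathcal K_0$ is a fixed rescaling of $\mathcal K$.

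Suppose that $y$ is announced on $I$, and put $Y=\mathcal K_0*y$. Then $\int_Iy\cdot u=\int_IY\cdot\varsigma$ up to edge terms and $O(\sqrt{\mu_2})\int_I|y|$. The reciprocal of the Fourier transform of $\mathcal K_0$ is entire. So \eqref{Bern} gives $|y|\le C[Y]_1$, with $C$ independent of $\mu_2$.

We reserve an initial time $3T$ for choosing the signs. For the component of $Y$ with the smaller $L^1(I)$ norm, we keep a constant sign that makes its contribution nonnegative. Let $\mathcal Y$ be a primitive of the other component. Divide the rest of $I$ into cells of length $T$, and let $o_i$ be the oscillation of $\mathcal Y$ on the $i$-th cell. We flip once in every second cell, and choose the parity with the larger sum of the $o_i$.

Suppose first that each flip occurs where $\mathcal Y$ takes the midpoint of its range on the cell. Choose the initial sign that makes the resulting integral nonnegative. Now move each flip to a maximum or a minimum of $\mathcal Y$ on its cell, whichever is favorable. This gains $o_i$, so the total is at least $\frac12\sum o_i$.

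Applying \eqref{Bern} to $\mathcal Y-\mathcal Y(t)$ gives
\[
\sum_i\max_{\text{cell }i}|\mathcal Y'|\le C(F)\sum_io_i+\text{edge terms}.
\]
So the timing errors cost at most $\frac14\sum o_i$ plus edge terms, if $\epsilon$ is small. What remains is at least $(c/T)\int_I|y|$ minus edge terms, with $c$ independent of $\mu_2$. Since $\sqrt{\mu_2}\,T\to0$, this proves (c).
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

\subsection{Choice of the constants and of the spot}
In Lemma \ref{lem:block} put $\fp_0=\fp(100)$, $\fq_1=10^5\fp_0$ and $\fp_1=\fp(\fq_1)$. Put $K=20\fp_0$, and fix $\rho\ge\max(10^3K,2\fp_1)$. Choose $\sigma$ and $g$ as in Section \ref{sec:conv}. Choose $\kappa$ with $\kappa^2\ll\mathcal E$, and apply Lemma \ref{lem:spot}. Take $J_0$ so large that $\Gamma_0\ge\Gamma_*$ and the estimates of the previous sections hold. Finally take $\mu$ small.

With positive probability, four given sites form a spot and both half-chains satisfy \eqref{loc}. By ergodicity this happens almost surely somewhere on $\Z$. Lemma \ref{lem:gap} holds almost surely for every position of the spot. Only countably many $\mathcal E$ need to be considered.

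On each half-chain, number the sites from the spot outwards. Write $q=\mu z$, where $\mu$ now denotes the outer bond on that side. With $u$ the corresponding component of the signal,
\begin{equation}\label{z}
\ddot z+hz=u\delta_1-\mu z_1\delta_1+\mu^2z^3,\qquad z(0)=\dot z(0)=0 .
\end{equation}
We treat the blocks of the two sides together.

\subsection{The strategy}
Choose a rapidly increasing sequence $k_1<k_2<\cdots$ of indices that are good for the right half-chain. Stage $i$ begins when stage $i-1$ ends. During it, with $k=k_i$, the blocks have the following roles.
\begin{itemize}
\item Each block $m\le k$ is \emph{active}. It runs the strategy of Lemma \ref{lem:block}(b), with $\Gamma=\Gamma_{m-1}$ and $\fq=\fq_1$. Its input is the output $v_{J_{m-1}}$ of the previous block, or $-u$ if $m=1$. Since $\Gamma_{m-1}^{\fp_1}F^{4J_m}\le\Gamma_m$, its own output is $\Gamma_m$-steerable.
\item Block $k+1$ is \emph{pumped}. On the right half-chain write $z=B+r$, where $B=B(a,\theta)$ and $\dot\theta=\omega(a)$. This block runs the strategy of Lemma \ref{lem:block}(a) for the coordinates of $r$, with $\Gamma=\Gamma_k$ and $\fq=100$. After each window we change $a$ by at most $g^{2L}$, keeping $\theta$ continuous. We raise $a$ from $0$ to $a_*$ and lower it back to $0$. Then the stage ends.
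\item All later blocks are \emph{passive}, and make no announcements.
\end{itemize}
On the left half-chain, $r=z$. The first $i$ stages last for a total time of at most $g^{-3L}$.

The moves are chosen one at a time. Before each choice, we take as our observation the trajectory whose remaining moves all wait. By Lemma \ref{lem:spot}(b) and \eqref{vj}, for block $m$ and lag $\Gamma_{m-1}$ the error is at most $Cg^{-2J_m}e^{-c\Gamma_{m-1}}\le\Gamma_{m-1}^{-10}$. This defines one infinite sequence of moves, and hence one trajectory.

\subsection{Closing the estimates}
We claim that for all times
\begin{equation}\label{boot}
|r_x|+|\dot r_x|\le C_*\quad(x\le J_1),\qquad |r_x|+|\dot r_x|\le g^{0.9x}\quad(x>J_1),
\end{equation}
where $C_*$ depends on $J_1$ and $g$, but not on $\mu$. The solution is continuous in the corresponding weighted norm. When $a$ changes, $r$ jumps by $\lesssim g^{2L}\gamma^{|x-L|}$, which is at most $g^{L/2}g^{0.9x}$. So it suffices to assume \eqref{boot} up to some time and to improve it by a factor $2$. Under this assumption $\|\zeta\|\le C\mu C_*\sqrt{J_1}<\varrho$, so \eqref{z} is valid. By Lemma \ref{lem:B},
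\[
\ddot r+hr=u\delta_1-\mu z_1\delta_1+\mu^2\big(r^3+3Br^2+3B^2r+(1-\Pi)B^3\big).
\]

\emph{Active and pumped blocks.} We estimate the coordinates $v_j$, $j\le J'$, of the terms on the right.
\begin{itemize}
\item The term $\mu z_1\delta_1$ affects only $v_1$. In block $1$, this term and $\mu^2r^3$ are as small as we like when $\mu$ is small.
\item In a block $m\ge2$, only sites $x>J_{m-1}$ contribute. So $\mu^2r^3$ gives $\lesssim\sum_{x>J_{m-1}}g^{-x}g^{2.7x}\le g^{J_{m-1}}$.
\item The term $Br^2$ gives $\lesssim g^{L/2}$. So does $(1-\Pi)B^3$, by \eqref{est}, because $v_j(1-\Pi)=v_j\Pi_k$.
\item In the active blocks, $B^2r$ gives $\lesssim g^{L/2}$, by \eqref{vj} and \eqref{est}.
\item In the pumped block, write $r=\pi_kr+\iota\bv(r)+(1-\pi_{k+1})r$. The first part does not contribute to $\bv(B^2r)$, since it is supported in $[1,J]$. The last part has norm $\lesssim g^{0.9J'}$, by \eqref{vj} and \eqref{boot}. So by \eqref{est} and \eqref{N}, $3\mu^2\bv(B^2r)=\mathcal N\bv(r)$ up to an error $\lesssim g^{L/2}$.
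\end{itemize}
Thus the error $e$ in block $m\le k+1$ is at most $\Gamma_m^{-1}$, as Lemma \ref{lem:block} requires. Hypotheses (H1)--(H3) hold by Lemma \ref{lem:H}.

A change of $a$ does not affect the active blocks, since $B\in\ker\Pi_k$. It changes the state of the pumped block by $\lesssim g^L$. By (H1) and Duhamel's formula, it changes the propagator by $\lesssim g^{2L}(1+|t-s|)^{12}$. Both changes are allowed in Lemma \ref{lem:block}(a). So, provided its initial condition is met, each block $m\le k+1$ stays bounded by $\Gamma_m$.

\emph{Passive blocks.} Here we use \eqref{chain} for $z$ itself. For $x>J'$ we have $|z_x|\le2g^{0.9x}$, so the errors are at most $1$. The coordinates of $B$ are $\lesssim g^{-L}$. By induction on $m$, the input of a passive block $m\ge k+2$ has so far been at most $2\Gamma_{m-1}g^{-L}$. The block started from zero, and the elapsed time is at most $g^{-3L}$. By \eqref{free}, its coordinates, for both $z$ and $r$, are therefore at most
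\begin{equation}\label{passive}
\Gamma_{m-1}^3\,g^{-7L}\le\Gamma_{m-1}^{\fq_1}\le\Gamma_m .
\end{equation}
Here we used $L\le40\fp_0J_k$ and $\Gamma_{k+1}=g^{-J_k/100}$.

This also verifies the initial conditions for the next stage. The passive blocks that become active satisfy \eqref{passive}. The pumped block ends with $a=0$ and with size at most $\Gamma_k^{\fp_0}\le\Gamma_k^{\fq_1}$. The next pumped block has size at most $\Gamma_{k_{i+1}}^{100}$ by the left side of \eqref{passive}, if $k_{i+1}$ is large enough.

\emph{Reconstruction.} We have shown that $|v_j(r)|+|v_j(\dot r)|\le2\Gamma_m$ in every block $m$. By \eqref{vj}, a block $m\ge2$ contributes at most $g^{0.97\max(x,J_{m-1})}$ to $|r_x|+|\dot r_x|$. Block $1$ contributes only for $x\le J_1$, and at most a constant independent of $C_*$ and $\mu$. Taking $C_*$ large improves \eqref{boot} by a factor $2$. This proves \eqref{boot} for all times.

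\subsection{Conclusion}
By \eqref{boot} and Lemma \ref{lem:spot}(a), the trajectory solves \eqref{eom} for all $t\ge0$. Its initial data are supported on the spot, and
\[
\sum_x(q_x^2+\dot q_x^2)\le C\kappa^2+C\mu^2C_*^2J_1\le\mathcal E .
\]
In stage $i$, take a time $t_i$ at which $a=a_*$ and $|\sin\theta|=1$. Then $t_i\le g^{-3L}\le e^{C(g)J}$. By Lemma \ref{lem:B}, $\|\dot B\|\ge0.9a_*$. The vector $\dot B$ is exponentially small on $[1,J]$, and $\dot r$ is exponentially small beyond $J$. So on the right half-chain
\[
\sum_{x\ge J}\dot q_x(t_i)^2\ge\tfrac14\mu^2a_*^2=\tfrac14\mu^2J^{-40\eta}.
\]
Let $R_i$ be the position in $\Z$ of the site $J=J_{k_i}$ of this half-chain. Since $42\eta\le\varepsilon$, \eqref{main} holds for all large $i$, and constant factors from the scaling of $\lambda$ are absorbed as well. Finally, $M_r(t_i)\ge R_i^{r-\varepsilon}\to\infty$ for $r>\varepsilon$. This forces $t_i\to\infty$, and $R_i\ge(\log t_i)/C(g)$ gives the last assertion of Theorem \ref{thm:main}. \qed

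\end{document}
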